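\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\runin}[1]{\par\medskip\noindent\textit{#1.}\hspace{0.5em}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ps}[1]{\left\langle #1\right\rangle}

\title{A short proof of metastable confinement near linearly stable McKean--Vlasov equilibria}
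\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan-ashing and Cormier proved that the empirical measure of $N$ interacting diffusions on $\RR^d$, started close to a linearly stable equilibrium of the McKean--Vlasov equation, leaves a small Wasserstein-1 ball around it before time $T$ with probability at most $C(1+T)e^{-cN}$. We give a short, self-contained proof. All estimates take place on one time window of fixed length, which is then repeated by the Markov property. Over this window, linear stability makes the nonlinear flow contract, and the particles follow this flow from any configuration with bounded first moment. The second fact comes from gathering nearby particles into groups of fixed size and applying Chernoff's bound to their Brownian motions. The argument needs only Lipschitz coefficients, so it also removes the smoothness, boundedness, dissipativity and initial second-moment assumptions of the original theorem.
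\end{abstract}

\noindent\textbf{Keywords.} Metastability; Interacting diffusions; McKean--Vlasov equation; Exit times.

\medskip
\noindent\textbf{Mathematics Subject Classification.} Primary 60K35; Secondary 60H10, 60F10.

\tableofcontents

\section{Introduction}

A random system can spend a very long time near a state that it is certain to leave. For small random perturbations of an ordinary differential equation, this \emph{metastability} has a simple explanation \cite{FW12}. In a fixed time, the flow carries a neighborhood of a stable equilibrium well inside itself, and the noise undoes this only with exponentially small probability. Exponentially many attempts are therefore needed before an escape occurs.

The same picture is expected for mean-field particle systems, with $1/N$ as the intensity of the noise. Let $B^1,\ldots,B^N$ be independent Brownian motions in $\RR^d$, independent of the initial positions, and let
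\begin{equation}\label{eq:particles}
\dd X_t^{i,N}=\dd B_t^i+\Big(b(X_t^{i,N})+\frac1N\sum_{j=1}^NF(X_t^{i,N},X_t^{j,N})\Big)\dd t,\qquad
\mu_t^N:=\frac1N\sum_{i=1}^N\delta_{X_t^{i,N}}.
\end{equation}
On bounded time intervals, $\mu^N$ is close to a solution of the McKean--Vlasov equation \cite{Szn91}, and large deviation and concentration estimates quantify the error \cite{DG87,Bol10}. The question is whether $\mu^N$ stays near a stable equilibrium of that equation for a time exponential in $N$.

One line of work uses a mild equation for the fluctuations over the whole time horizon. It was developed for interacting rotators by Bertini, Giacomin and Poquet \cite{BGP14} and by Coppini \cite{Cop22}. Chan-ashing and Cormier \cite{CC26} combined it with Cormier's Volterra approach to stability \cite{Cor25} and obtained a positive answer for general smooth bounded interactions on $\RR^d$. Their theorem is the subject of this paper. For gradient systems with quadratic interaction, Monmarch\'e \cite{Mon25} obtained exponentially large exit times through log-Sobolev inequalities.

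Another line of work follows the finite-dimensional explanation. Seo, Shin, Monmarch\'e and Choi \cite[Section~4]{SSMC26} study a descent--ascent dynamics on the torus. They cut time into windows, restart the mean-field flow from the current empirical measure in each window, and conclude by the Markov property. Kalise, Moschen and Pavliotis \cite{KMP26} apply this strategy to controlled swarms on the torus, and Banerjee \cite[Lemma~11.1]{Ban26} uses a related iteration on the circle. These arguments are set in compact spaces, and \cite{SSMC26} lists moment or tail control among the additional requirements in the non-compact case.

We show that the restart strategy proves the theorem of \cite{CC26} in a few pages, with no separate control of moments along the trajectory.

\subsection{The model}

Let $\PPP_1(\RR^d)$ be the set of probability measures with a finite first moment. On any metric space, $W_1$ denotes the Wasserstein distance of order one. We write $\ps{g,\eta}:=\int g\,\dd\eta$, $F^x(y):=F(x,y)$ and $\Phi(\eta)(x):=\ps{F^x,\eta}$.

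\begin{enumerate}[label=\textbf{(H\arabic*)},ref=(H\arabic*),series=hyps]
\item\label{H1} The functions $b$ and $F$ are globally Lipschitz. We fix $L>0$ such that
\[|b(x)+F(x,y)-b(x')-F(x',y')|\le L\big(|x-x'|+|y-y'|\big).\]
\end{enumerate}
Integrating against an optimal coupling of $\mu,\mu'\in\PPP_1(\RR^d)$ gives
\begin{equation}\label{eq:lip}
\big|(b+\Phi(\mu))(x)-(b+\Phi(\mu'))(x')\big|\le L\big(|x-x'|+W_1(\mu,\mu')\big).
\end{equation}

\runin{The limiting equation and its equilibrium}
Under \ref{H1}, the system \eqref{eq:particles} defines a Markov process. For every $\mu_0\in\PPP_1(\RR^d)$, the McKean--Vlasov equation
\begin{equation}\label{eq:mv}
\dd X_t=\dd B_t+(b+\Phi(\mu_t))(X_t)\,\dd t,\qquad \mu_t=\Law(X_t),
\end{equation}
has a unique solution with $\EE\sup_{t\le T}|X_t|<\infty$ for all $T$; see \cite{Szn91,CDFM20}.

\begin{enumerate}[resume*=hyps]
\item\label{H2} The measure $\nu_\infty\in\PPP_1(\RR^d)$ is invariant for \eqref{eq:mv}. We put $\alpha:=\Phi(\nu_\infty)$.
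\end{enumerate}
Then $\nu_\infty$ is also invariant for the Markov semigroup $(P_t)_{t\ge0}$ of the linear diffusion
\begin{equation}\label{eq:frozen}
\dd Y_t=\dd B_t+(b+\alpha)(Y_t)\,\dd t.
\end{equation}

\runin{Linear stability}
The linearized semigroup acts on Lipschitz functions $g$ by
\begin{equation}\label{eq:S}
S_tg(y)=P_tg(y)+\int_0^t\int_{\RR^d}\nabla P_{t-s}g(z)\cdot S_sF^z(y)\,\nu_\infty(\dd z)\,\dd s,
\end{equation}
where operators act componentwise on $F^z$. Section~\ref{sec:def} checks that this identity determines $S_t$ and agrees with the definition in \cite{CC26}. Let $\XXX$ be the space of $C^2$ functions on $\RR^d$ with bounded gradient and Hessian.

\begin{enumerate}[resume*=hyps]
\item\label{H3} For some $C_S\ge1$ and $\lambda_S>0$,
\[\Lip(S_tg)\le C_Se^{-\lambda_St}\Lip(g),\qquad g\in\XXX,\quad t\ge0.\]
\end{enumerate}

\subsection{Main results}

\begin{thm}[Confinement for exponentially long times]\label{thm:main}
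Under \ref{H1}--\ref{H3}, there is $a_0>0$ with the following property. For each $a\in(0,a_0]$ there are $C_a,c_a>0$ such that, for all $N\ge1$ and $T\ge0$,
\begin{equation}\label{eq:main}
\PP\Big(\sup_{0\le t\le T}W_1(\mu_t^N,\nu_\infty)\ge a\Big)\le C_a(1+T)e^{-c_aN}
\end{equation}
whenever $W_1(\mu_0^N,\nu_\infty)\le a/(2C_S)$ almost surely.
\end{thm}

\begin{rmk}[Comparison with the original statement]
Theorem~\ref{thm:main} contains \cite[Theorem~1]{CC26}, which has the same conclusion and the same assumption \ref{H3}. That theorem requires in addition that $F\in C_b^2$, that $b$ be $C^2$ and dissipative at large distances, and that $N^{-1}\sum_i|X_0^{i,N}|^2$ be bounded by a given constant. Its initial radius is $a/(8C_S)$. The first moment in \ref{H2} is no restriction, since $\nu_\infty$ must be at finite distance from $\mu_0^N$. We do not treat the separate extension to a cubic drift in \cite[Section~6]{CC26}.
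\end{rmk}

The bound on the mean exit time in \cite[Corollary~2]{CC26} extends accordingly.

\begin{cor}[Mean exit time]\label{cor:exit}
In the setting of Theorem~\ref{thm:main}, let $\sigma_a^N$ be the first time at which $W_1(\mu_t^N,\nu_\infty)\ge a$. Then $\EE\sigma_a^N\ge e^{c_aN}/(8C_a)$ as soon as $e^{c_aN}\ge4C_a$.
\end{cor}

\runin{Contributions}
The restart strategy is that of \cite{SSMC26}. Our contribution is a short proof on $\RR^d$ of the two estimates that it needs.

The first estimate says that the nonlinear flow contracts over one window. We follow the Volterra--Gr\"onwall scheme of \cite{Cor25} and \cite[Lemmas~4 and~5]{CC26}, but bound the quadratic remainder in total variation. This replaces the Hessian estimates of \cite{CC26} by one application of Girsanov's theorem, and is the reason why Lipschitz coefficients suffice.

The second estimate says that the particles follow the flow started at their own empirical measure. Tanaka's pathwise viewpoint \cite{Tan84,CDFM20} reduces it to a statement about independent Brownian motions attached to deterministic points, which we prove by grouping nearby points. A distant particle is compared with a copy started at the same place, so it contributes only its noise. It is then enough that few particles are distant, and this is automatic in a $W_1$-ball.

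As a result, we need no mild equation for the particles, no maximal inequality for stochastic convolutions, no net of test functions and no second-moment estimate. We use neither the ergodicity of $P_t$ nor the semigroup property of $S_t$, and no result of \cite{CC26} or \cite{Cor25} is assumed.

\runin{Organization of the paper}
Section~\ref{sec:prelim} contains two coupling lemmas and their consequences. The contraction over one window is proved in Section~\ref{sec:lin}. Section~\ref{sec:proof} gives the grouping argument and concludes.

\section{Preliminary estimates}\label{sec:prelim}

Fix once and for all a window length $\tau$ such that
\begin{equation}\label{eq:tau}
\tau\ge1,\qquad C_Se^{-\lambda_S\tau}\le\tfrac14.
\end{equation}
The letter $C$ denotes constants depending only on $d,b,F,\nu_\infty$ and $\tau$. Let $\CCC:=C([0,\tau];\RR^d)$, with the supremum norm $\|\cdot\|$ and the Wiener measure $\WW$. We equip $\RR^d\times\CCC$ with the norm $|x|+\|w\|$.

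\subsection{The linear diffusion}

Let $g$ be Lipschitz. Since $b+\alpha$ is $L$-Lipschitz, synchronous coupling gives
\begin{equation}\label{eq:grad}
\Lip(P_tg)\le e^{Lt}\Lip(g).
\end{equation}
We also use the classical fact that $(t,y)\mapsto P_tg(y)$ is continuous, is of class $C^{1,2}$ for $t>0$, and solves $\partial_tu=\frac12\Delta u+(b+\alpha)\cdot\nabla u$ there. Indeed, on a bounded cylinder this equation has a classical solution with continuous boundary values $P_tg(y)$ \cite[Chapter~3]{Fri64}. It\^o's formula and the strong Markov property identify that solution with $P_tg(y)$.

The next lemma is a standard coupling by change of measure, in the manner of \cite{ATW06,Wan18}.

\begin{lem}[Total variation bound]\label{lem:tv}
Let $h$ be a bounded continuous vector field on $[0,\tau]\times\RR^d$, Lipschitz in space uniformly in time. Let $X^x$ solve $\dd X_t=\dd B_t+(b+\alpha+h_t)(X_t)\,\dd t$ with $X_0=x$. For $0<s\le\tau$, $y\in\RR^d$ and bounded measurable $f$,
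\[|\EE f(X_s^x)-P_sf(y)|\le\|f\|_\infty\sqrt s\;U,\qquad U:=\Big(L+\frac1s\Big)|x-y|+\|h\|_\infty.\]
\end{lem}

\begin{proof}
Let $Y$ solve \eqref{eq:frozen} from $y$, and put $Z_t:=Y_t+(1-t/s)(x-y)$ for $t\le s$. Then $Z_0=x$, $Z_s=Y_s$, and $\dd Z_t=\dd B_t+u_t\,\dd t+(b+\alpha+h_t)(Z_t)\,\dd t$, where
\[u_t:=(b+\alpha)(Y_t)-(b+\alpha)(Z_t)-h_t(Z_t)-\frac{x-y}{s},\qquad |u_t|\le U.\]
By Girsanov's theorem, $Z$ has the law of $X^x$ under
\[\dd\QQ:=\exp\Big(-\int_0^su_t\cdot\dd B_t-\frac12\int_0^s|u_t|^2\,\dd t\Big)\dd\PP.\]
The relative entropy is $H(\PP|\QQ)=\frac12\EE\int_0^s|u_t|^2\,\dd t\le sU^2/2$. Pinsker's inequality states that $|\EE_\QQ\varphi-\EE\varphi|\le\|\varphi\|_\infty\sqrt{2H(\PP|\QQ)}$ for bounded $\varphi$. Apply it to $\varphi=f(Z_s)=f(Y_s)$.
\end{proof}

\subsection{The nonlinear flow}

Equation \eqref{eq:mv} makes sense with any random continuous path in place of $B$. Let $(\xi,w)$ be an integrable random element of $\RR^d\times\CCC$, on an arbitrary probability space. A \emph{solution with input} $(\xi,w)$ is an integrable random element $X$ of $\CCC$ such that
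\begin{equation}\label{eq:pathwise}
X_t=\xi+w_t+\int_0^t(b+\Phi(\mu_s))(X_s)\,\dd s,\qquad \mu_s=\Law(X_s).
\end{equation}
The following estimate comes from \cite{Tan84,CDFM20}; we include its proof.

\begin{lem}[Dependence on the input]\label{lem:input}
If $X$ and $X'$ are solutions with inputs $(\xi,w)$ and $(\xi',w')$, possibly on different probability spaces, then
\[\sup_{0\le t\le\tau}W_1\big(\Law(X_t),\Law(X_t')\big)\le e^{2L\tau}\,W_1\big(\Law(\xi,w),\Law(\xi',w')\big).\]
\end{lem}

\begin{proof}
Once the curve $(\mu_s)$ is fixed, \eqref{eq:pathwise} is an integral equation with Lipschitz drift, so $X$ is a continuous function of $(\xi,w)$. The same holds for $X'$. Any coupling of the inputs therefore gives a coupling of the solutions. By \eqref{eq:lip} and $W_1(\Law(X_s),\Law(X_s'))\le\EE|X_s-X_s'|$, it satisfies
\[\EE|X_t-X_t'|\le\EE\big(|\xi-\xi'|+\|w-w'\|\big)+2L\int_0^t\EE|X_s-X_s'|\,\dd s.\]
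Apply Gr\"onwall's lemma and optimize over the coupling.
\end{proof}

Now let $X$ solve \eqref{eq:mv} with initial law $\mu_0\in\PPP_1(\RR^d)$, and write
\begin{equation}\label{eq:notation}
\varepsilon:=W_1(\mu_0,\nu_\infty),\qquad \eta_t:=\mu_t-\nu_\infty,\qquad h_t:=\Phi(\eta_t).
\end{equation}
Thus $X$ has drift $b+\alpha+h_t$.

\runin{Size of the perturbation}
Lemma~\ref{lem:input}, with input laws $\mu_0\otimes\WW$ and $\nu_\infty\otimes\WW$, gives $W_1(\mu_s,\nu_\infty)\le e^{2L\tau}\varepsilon$ for $s\le\tau$. Together with \eqref{eq:lip}, this proves the first bound in
\begin{equation}\label{eq:small}
\|h_s\|_\infty\le C\varepsilon,\qquad |\ps{f,\eta_s}|\le\frac{C\varepsilon}{\sqrt s}\,\|f\|_\infty,\qquad 0<s\le\tau.
\end{equation}
For the second bound, integrate Lemma~\ref{lem:tv} in $(x,y)$ against an optimal coupling of $\mu_0$ and $\nu_\infty$, and use $\ps{P_sf,\nu_\infty}=\ps{f,\nu_\infty}$.

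\runin{Duhamel's formula}
For Lipschitz $g$ and $s<t\le\tau$, It\^o's formula gives
\[\dd\big(P_{t-s}g(X_s)\big)=\nabla P_{t-s}g(X_s)\cdot\big(h_s(X_s)\,\dd s+\dd B_s\big).\]
The integrands are bounded by \eqref{eq:grad} and \eqref{eq:small}, so we may integrate up to $s=t$ and take expectations. Subtracting $\ps{g,\nu_\infty}=\ps{P_tg,\nu_\infty}$, we obtain the sensitivity formula of \cite{Cor25},
\begin{equation}\label{eq:duhamel}
\ps{g,\eta_t}=\ps{P_tg,\eta_0}+\int_0^t\ps{\nabla P_{t-s}g\cdot h_s,\mu_s}\dd s.
\end{equation}

\section{The linearized semigroup}\label{sec:lin}

\subsection{Definition of the linearized evolution}\label{sec:def}

Fix $y\in\RR^d$. Taking for $g$ the components of $F^x$ turns \eqref{eq:S} into a closed linear Volterra equation for $q_t(x):=S_tF^x(y)$, namely
\[q_t(x)=P_tF^x(y)+\int_0^t\int_{\RR^d}\nabla P_{t-s}F^x(z)\,q_s(z)\,\nu_\infty(\dd z)\,\dd s.\]
On any bounded time interval, the matrix kernel is bounded by \eqref{eq:grad}, and the first term is at most a constant times $1+|x|+|y|$. Picard iteration gives a unique solution that is locally bounded in time with values in $L^1(\nu_\infty)$, and
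\begin{equation}\label{eq:growth}
|S_tF^x(y)|\le C(1+|x|+|y|),\qquad 0\le t\le\tau.
\end{equation}
Formula \eqref{eq:S} then defines $S_tg$ for every Lipschitz $g$. These two equations are (3.11) and (3.10) in \cite{CC26}, so by uniqueness the two definitions agree.

\subsection{Contraction over one window}

\begin{prop}[Linear stability up to a quadratic error]\label{prop:contraction}
There is $K>0$ such that every solution of \eqref{eq:mv} with $\mu_0\in\PPP_1(\RR^d)$ satisfies
\[W_1(\mu_t,\nu_\infty)\le C_Se^{-\lambda_St}\,W_1(\mu_0,\nu_\infty)+K\,W_1(\mu_0,\nu_\infty)^2,\qquad 0\le t\le\tau.\]
\end{prop}

\begin{proof}
We use the notation \eqref{eq:notation}. For Lipschitz $g$, define the linearization error
\[e_t(g):=\ps{g,\eta_t}-\ps{S_tg,\eta_0}.\]
In \eqref{eq:duhamel}, write $\mu_s=\nu_\infty+\eta_s$ and recall that $h_s(z)=\ps{F^z,\eta_s}$. Subtract the identity obtained by integrating \eqref{eq:S} against $\eta_0$, for which \eqref{eq:growth} justifies Fubini's theorem. This gives
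\[e_t(g)=\int_0^t\int_{\RR^d}\nabla P_{t-s}g(z)\cdot e_s(F^z)\,\nu_\infty(\dd z)\,\dd s+\int_0^t\ps{\nabla P_{t-s}g\cdot h_s,\eta_s}\dd s.\]
By \eqref{eq:grad} and the two bounds in \eqref{eq:small}, the last integrand is at most $C\Lip(g)\,\varepsilon^2/\sqrt s$ in absolute value. The function $\phi(s):=\int|e_s(F^z)|\,\nu_\infty(\dd z)$ is bounded on $[0,\tau]$ by \eqref{eq:small} and \eqref{eq:growth}, and we have shown that
\begin{equation}\label{eq:error}
|e_t(g)|\le C\Lip(g)\Big(\int_0^t\phi(s)\,\dd s+\varepsilon^2\Big).
\end{equation}
Apply this to the components of $F^x$, which are $L$-Lipschitz, and integrate against $\nu_\infty(\dd x)$. We get $\phi(t)\le C\int_0^t\phi(s)\,\dd s+C\varepsilon^2$, hence $\phi\le C\varepsilon^2$ by Gr\"onwall's lemma. Returning to \eqref{eq:error} gives $|e_t(g)|\le K\Lip(g)\,\varepsilon^2$.

For $g\in\XXX$ with $\Lip(g)\le1$, assumption \ref{H3} now yields
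\[|\ps{g,\eta_t}|\le\Lip(S_tg)\,\varepsilon+K\varepsilon^2\le C_Se^{-\lambda_St}\varepsilon+K\varepsilon^2.\]
By Kantorovich duality and mollification, the supremum over such $g$ is $W_1(\mu_t,\nu_\infty)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The empirical input is concentrated}

For a deterministic configuration $\mathbf x=(x_1,\ldots,x_N)\in(\RR^d)^N$, put
\[\Delta(\mathbf x):=W_1\bigg(\frac1N\sum_{i=1}^N\delta_{(x_i,B^i)},\ \Big(\frac1N\sum_{i=1}^N\delta_{x_i}\Big)\otimes\WW\bigg),\]
where the Brownian motions are restricted to $[0,\tau]$. This random variable does not involve the dynamics.

\begin{lem}[Uniform concentration]\label{lem:concentration}
For all $m,\delta>0$ there are $C',c'>0$ such that
\[\PP\big(\Delta(\mathbf x)>\delta\big)\le C'e^{-c'N}\]
for every $N\ge1$ and every configuration with $N^{-1}\sum_i|x_i|\le m$.
\end{lem}

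\begin{proof}
Put $\gamma:=\delta/5$. For a non-empty finite set $I$ of indices, let
\[\zeta_I:=|I|\;W_1\Big(\frac1{|I|}\sum_{i\in I}\delta_{B^i},\WW\Big).\]
Its law depends only on $k=|I|$, and we write $\zeta_k$ for a variable with this law. It has all exponential moments, since $\zeta_I\le\sum_{i\in I}(\|B^i\|+\EE\|B\|)$.

\runin{Step 1: Choice of the group size}
We have $\EE\zeta_n/n\to0$ as $n\to\infty$. Indeed, since $\CCC$ is separable, there are measurable maps $\pi:\CCC\to\CCC$ with finite range and with $\EE\|B-\pi(B)\|$ arbitrarily small. The triangle inequality and the law of large numbers on the range of $\pi$ give $\limsup_n\EE\zeta_n/n\le2\EE\|B-\pi(B)\|$.

Fix $n\ge2$ with $\EE\zeta_n\le\gamma n$. As $\theta^{-1}\log\EE e^{\theta\zeta_n}\to\EE\zeta_n$ when $\theta\downarrow0$, we can fix $\theta>0$ such that
\[\EE e^{\theta\zeta_n}\le e^{2\theta\gamma n}.\]
Let $A:=\EE e^{\theta\zeta_1}\ge1$, and fix $R>0$ so large that $A^{m/R}\le e^{\theta\gamma}$. Split the ball $\{|x|\le R\}$ into finitely many cells, say $M$, of diameter at most $\gamma$. None of these choices depends on $N$ or $\mathbf x$.

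\runin{Step 2: Grouping the particles}
Among the indices whose positions lie in a given cell, form as many disjoint groups of size $n$ as possible. Make every remaining index a singleton. This gives a deterministic partition $\Pi$ of $\{1,\ldots,N\}$ with at most $N/n$ groups of size $n$. It has at most $Mn+mN/R$ singletons, because at most $mN/R$ positions lie outside the ball. We claim that
\begin{equation}\label{eq:groups}
\Delta(\mathbf x)\le\gamma+\frac1N\sum_{I\in\Pi}\zeta_I.
\end{equation}
To see this, fix the Brownian paths and choose $I\in\Pi$ with probability $|I|/N$. Given $I$, choose $i$ uniformly in $I$, and a path $w$ of law $\WW$ optimally coupled with $B^i$. Then choose $j$ uniformly in $I$, independently of $(i,w)$. The pairs $(x_i,B^i)$ and $(x_j,w)$ form a coupling of the two measures defining $\Delta(\mathbf x)$. Given $I$, the mean of $\|B^i-w\|$ is $\zeta_I/|I|$, and $|x_i-x_j|\le\gamma$ for groups and singletons alike. This proves \eqref{eq:groups}.

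\runin{Step 3: Chernoff's bound}
The variables $(\zeta_I)_{I\in\Pi}$ are independent, so
\[\EE\exp\Big(\theta\sum_{I\in\Pi}\zeta_I\Big)\le e^{2\theta\gamma N}A^{Mn+mN/R}\le A^{Mn}e^{3\theta\gamma N}.\]
By \eqref{eq:groups} and Markov's inequality,
\[\PP\big(\Delta(\mathbf x)>5\gamma\big)\le\PP\Big(\sum_{I\in\Pi}\zeta_I>4\gamma N\Big)\le A^{Mn}e^{-\theta\gamma N}.\qedhere\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:exit}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a_0:=C_S/(2K)$, with $K$ from Proposition~\ref{prop:contraction}. For $a\in(0,a_0]$, put $r:=a/(2C_S)$, so that $Kr\le1/4$. Write $D_t:=W_1(\mu_t^N,\nu_\infty)$ and
\[G_k:=\Big\{\sup_{k\tau\le t\le(k+1)\tau}D_t<a\ \text{ and }\ D_{(k+1)\tau}\le r\Big\},\qquad k\ge0.\]

\runin{One window}
Start the particles from a deterministic configuration $\mathbf x$ with $D_0\le r$, and let $(\mu_t)$ be the flow of \eqref{eq:mv} started from $\mu_0^N$. Fix the Brownian paths and regard $\{1,\ldots,N\}$ as a probability space with the uniform law. Then \eqref{eq:particles} says exactly that $i\mapsto X^{i,N}$ solves \eqref{eq:pathwise} with input $i\mapsto(x_i,B^i)$, and that its law at time $t$ is $\mu_t^N$. The flow $(\mu_t)$ comes from the input law $\mu_0^N\otimes\WW$. Lemma~\ref{lem:input} and Proposition~\ref{prop:contraction} therefore give
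\[D_t\le W_1(\mu_t^N,\mu_t)+W_1(\mu_t,\nu_\infty)\le e^{2L\tau}\Delta(\mathbf x)+\Big(C_Se^{-\lambda_St}+\frac14\Big)r,\qquad 0\le t\le\tau.\]
If $e^{2L\tau}\Delta(\mathbf x)\le r/2$, then $D_t\le(C_S+\frac34)r<a$ on $[0,\tau]$, and $D_\tau\le r$ by \eqref{eq:tau}. Thus $G_0$ occurs.

The condition $D_0\le r$ implies $N^{-1}\sum_i|x_i|\le m:=r+\int|x|\,\nu_\infty(\dd x)$. Lemma~\ref{lem:concentration}, with this $m$ and $\delta=e^{-2L\tau}r/2$, provides $C_a,c_a>0$ such that
\begin{equation}\label{eq:window}
\PP_{\mathbf x}(G_0^c)\le C_ae^{-c_aN}\qquad\text{for all $N$ and all $\mathbf x$ with $D_0\le r$.}
\end{equation}

\runin{Iteration}
Now suppose that $D_0\le r$ almost surely. On $G_0\cap\cdots\cap G_{k-1}$ we have $D_{k\tau}\le r$. The Markov property at time $k\tau$ and \eqref{eq:window} give
\[\PP\big(G_0\cap\cdots\cap G_{k-1}\cap G_k^c\big)\le C_ae^{-c_aN},\qquad k\ge0.\]
If $\sup_{t\le T}D_t\ge a$, one of these events occurs with $0\le k\le\lfloor T/\tau\rfloor$. Since $\tau\ge1$, there are at most $1+T$ of them, which proves \eqref{eq:main}.
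\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exit}]
Take $T:=e^{c_aN}/(4C_a)\ge1$. By \eqref{eq:main} and continuity of the paths, $\PP(\sigma_a^N\le T)\le2C_aTe^{-c_aN}=1/2$. Hence $\EE\sigma_a^N\ge T/2$.
\end{proof}

\end{document}
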